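\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\fset}{\mathbb F}
\renewcommand{\Re}{{\mathfrak R}}

\title{Tree Codes and Sums of Delayed Block Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that there are effective, asymptotically good tree codes. Moore and Schulman derived this from a conjecture on exponential sums, and it was recently proved outright by Dittmer and Ostrovsky and by Wang. Our code adds together delayed encodings under an arbitrary good linear block code, and a single maximization locates a summand that nothing can cancel.
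\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A tree code encodes a stream of bits online, so that once two streams have diverged, their encodings disagree in a constant fraction of the positions since the divergence. Schulman~\cite{Sch93,Sch96} defined these codes in order to protect interactive protocols from noise, and showed by the probabilistic method that they exist over a bounded alphabet.

For three decades it was not known whether the symbols of such a code could be computed in polynomial time. Moore and Schulman~\cite{MS} showed that they can, provided that certain exponential sums involving powers of $3/2$ obey a conjectured bound. This year Dittmer and Ostrovsky~\cite{DO}, and independently Wang~\cite{Wang}, found constructions that need no hypothesis. Both cut the input into packets, viewed as vectors over a large field. A check symbol is a sum of earlier packets, each multiplied by an entry of a Cauchy matrix and shifted according to its dyadic distance from the present.

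Many packets can contribute to the leading coordinate of such a sum, and the heart of both proofs is to control the cancellation among them. In~\cite{DO} this is done by finding intervals on which the set of contributing packets stays fixed, showing that these intervals cover a constant fraction of the time, and counting zeros of rational functions. In~\cite{Wang} it is done by a decoder that solves a carefully ordered sequence of rational interpolation problems.

Here we give a construction in which there is no cancellation to control. Deal the input bits into streams $i=0,1,2,\ldots$, and encode each stream with a block code at every block length $2^h$. Hold each codeword back for $2^h$ steps, and add together the encodings that share the value of $5i+h$. Now compare two inputs, and suppose that their $i$th streams diverged $r_i$ steps ago. Take the stream that maximizes $4^i r_i$, and a block length near $r_i/4$. While its first differing codeword is being sent, the higher streams in the same sum have not yet diverged, and the differences in the lower streams are still being held back. So the distance of the block code passes directly to the sum.

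The rest of the proof also shrinks. Our packets have $O(\log n)$ bits, rather than the $\Theta(\log^2 n)$ of~\cite{DO,Wang}, so a tree code spanning two packets can be found by exhaustive search. We therefore need neither the two-pass local encoder of~\cite{DO} nor the second round of alphabet reduction in~\cite{Wang}. Moreover, new streams and block lengths can join as time goes on. This defines the code directly on the infinite tree, with no splicing of codes of finite depth.

Our aim is only the simplicity of the proof. We do not recover the fast encoding of~\cite{DO,Wang} or the decoder of~\cite{Wang}, our constants are poor, and we do not settle the conjecture of~\cite{MS}.

Outline of the paper: Sec.~\ref{sec:prelim} contains the definitions and the standard construction of short tree codes. Sec.~\ref{sec:block} introduces delayed block codes and, to warm up, uses them to build a tree code over a growing alphabet. Sec.~\ref{sec:construction} gives the construction and proves the main result, Theorem~\ref{thm:main}; the new step is Lemma~\ref{lem:active}. Sec.~\ref{sec:related} returns to the particular code of Moore and Schulman and derives their conditional guarantee for it in a few lines.

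\subsection{Other literature}
Most of our ingredients are borrowed. The use of one block code at each scale is due to Evans, Klugerman, and Schulman~\cite{EKS}, who obtained an alphabet of polynomial size. Cohen, Haeupler, and Schulman~\cite{CHS} reduced the size to polylogarithmic, and Yankovitz~\cite{Yan} reproved their result using sums of shifted binary vectors. The idea of letting the shift depend only on a dyadic scale, so that logarithmically many shifts suffice, comes from~\cite{DO,Wang}, and our index $5i+h$ is a version of it. Overlapping windows of short tree codes are used as in~\cite{CHS,BCY,Wang}; short codes found by search also underlie Braverman's subexponential construction~\cite{Bra}. What we add is the use of delay to keep the scales from interfering, and the extremal argument that takes advantage of it.

\section{Preliminaries}
\label{sec:prelim}

We use the definitions of~\cite{MS}. Level $n$ of the infinite binary tree is $L_n=\{0,1\}^n$. If $x,x'\in L_n$ first differ at position $p$, their tree distance is $d_T(x,x')=n-p+1$. Given a labeling $\alpha:\bigcup_{n>0}L_n\to\Sigma$, write $\alpha^*(x)\in\Sigma^n$ for the labels of the $n$ nonempty prefixes of $x$, and write $d_\Sigma$ for Hamming distance. The labeling is a \emph{deterministic, effective, asymptotically good tree code} if $\Sigma$ is finite, $\alpha(x)$ can be computed deterministically in time polynomial in the length of $x$, and for some $c>0$,
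\begin{equation}
\label{eq:distance}
d_\Sigma\big(\alpha^*(x),\alpha^*(x')\big)\ \ge\ c\,d_T(x,x')
\qquad\text{for all $n$ and all distinct $x,x'\in L_n$.}
\end{equation}

A map between sequences is \emph{causal} if its $n$th output depends only on the inputs up to the $n$th. The \emph{weight} of a sequence is its number of nonzero entries. Linear always means $\fset_2$-linear. When $\alpha^*$ is linear on each level, \eqref{eq:distance} says that $\alpha^*(x)$ has weight at least $c(n-p+1)$ whenever $x\in L_n$ is first nonzero at $p$.

Tree codes of logarithmic depth can be found in polynomial time, by searching through the convolutional codes of~\cite{Sch96}. The following estimate is standard; see for instance~\cite{DO}.

\begin{lemma}
\label{lem:short}
For each $m$ there is a causal linear map $\tau_m:\fset_2^m\to(\fset_2^6)^m$, computable in time $2^{O(m)}$, with the following property. If $v$ is first nonzero at $p$, and $p\le n\le m$, then at least half of $\tau_m(v)_p,\ldots,\tau_m(v)_n$ are nonzero.
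\end{lemma}

\begin{proof}
Put $\tau_m(v)_n=\sum_{j\le n}v_j\,g_{n-j}$, with $g_0,\ldots,g_{m-1}\in\fset_2^6$ independent and uniform. By shift invariance we need only consider $p=1$. For fixed $v_1=1,v_2,\ldots,v_n$, the first $n$ outputs are independent and uniform, because the $j$th is $g_{j-1}$ plus a function of $g_0,\ldots,g_{j-2}$. The probability that more than half of them vanish is at most $2^n64^{-n/2}=4^{-n}$. Hence the property fails with probability at most $\sum_{n\ge1}2^{n-1}4^{-n}=1/2$. Test every choice of the $g_j$ on every input, and take the lexicographically first choice that works.
\end{proof}

We apply $\tau_m$ to a sequence of vectors one coordinate at a time. The property still holds, since if the sequence is first nonzero at $p$ then so is one of its coordinates.

\section{An illustration: delayed block codes}
\label{sec:block}

Any effective family of asymptotically good linear block codes will serve our purpose. For completeness we recall one, Forney's concatenated Reed--Solomon codes~\cite{Forney}.

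\begin{lemma}
\label{lem:block}
Let $\Gamma=\fset_2^{48}$ and $\delta=1/16$. For each $m=2^h$ there is a linear map $E_m:\fset_2^m\to\Gamma^m$, computable in time polynomial in $m$, that sends every nonzero input to a word of weight at least $\delta m$.
\end{lemma}

\begin{proof}
Let $b=h+1$ and $k=\lceil m/b\rceil$, so that $m\le kb\le 2m$ and $2k\le 2^b$. Construct $\fset_{2^b}$ by searching for an irreducible polynomial. Read the input, padded with zeros, as a polynomial of degree less than $k$ over this field, and evaluate it at $2k$ distinct points. A nonzero input gives at least $k$ nonzero values. Write each value as $b$ bits, append $b$ zeros, and apply $\tau_{2b}$. This produces $4kb\le 8m$ symbols of $\fset_2^6$, at least $kb/2\ge m/2$ of them nonzero. Pad to length $8m$ and group the symbols in eights.
\end{proof}

Let $v=(v(t))_{t\ge0}$ be a sequence of bits, and let $m=2^h$ with $h\ge 0$. Call the interval $qm\le t<(q+1)m$ the $q$th block. The \emph{delayed encoding at scale $h$} is the sequence $D_hv$ over $\Gamma$ that is zero on blocks $0$ and $1$ and satisfies
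\[
\big(D_hv \text{ on block } q+2\big)\ =\ E_m\big(v\text{ on block } q\big)\qquad\text{for all } q\ge0.
\]
The map $D_h$ is causal and linear.

\begin{lemma}
\label{lem:delay}
Suppose that $v(t)=0$ for all $t<s$, and let $m=2^h$.
\begin{enumerate}
\item[(a)] $D_hv(t)=0$ for all $t\le s+m$.
\item[(b)] If $v(s)\ne0$, then $D_hv(t)\ne0$ for at least $\delta m$ values of $t$ with $s+m<t<s+3m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ lie in block $q$. Then $v$ vanishes before block $q$, so $D_hv$ vanishes before block $q+2$. That block lies strictly between $s+m$ and $s+3m$, and if $v(s)\ne0$ it carries the encoding of a nonzero input.
\end{proof}

To see how these maps are used, suppose that at time $t$ we send $v(t)$ together with all of $D_0v(t),D_1v(t),\ldots$\ Let $v$ be first nonzero at $s$, and consider the $r$ times beginning at $s$. If $1\le r<4$, the nonzero symbol at time $s$ is already a constant fraction of them. Otherwise choose $m=2^h$ with $4m\le r<8m$; then part (b) gives $\delta r/8$ nonzero symbols. This is essentially the code of~\cite{EKS}. Its defect is that about $\log t$ scales are in use at time $t$, and each needs its own share of the output symbol. We will let $\log t$ input streams share that space. This is where part (a) comes in.

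\section{The tree code construction and the main theorem}
\label{sec:construction}

Let $x=(x_1,x_2,\ldots)$ be the input. Every map below is causal, so a finite input may be extended by zeros. Cut the positions into consecutive \emph{packets} $P_1,P_2,\ldots$, where $P_t$ has length
\[
b_t=\lfloor\log_2t\rfloor+1 .
\]
From now on \emph{time} refers to the packet index $t$. Number the positions within $P_t$ from $0$ to $b_t-1$. For $i\ge0$, define the $i$th \emph{stream} by letting $v_i(t)$ be the input bit at position number $i$ of $P_t$. This position exists exactly when $t\ge2^i$, and we set $v_i(t)=0$ for $0\le t<2^i$. The \emph{check symbols} at time $t$ are
\begin{equation}
\label{eq:check}
w_j(t)=\sum_{\substack{i,h\ge0\\ 5i+h=j}}D_hv_i(t)\ \in\ \Gamma\qquad (j\ge0).
\end{equation}
By Lemma~\ref{lem:delay}(a), $D_hv_i(t)$ vanishes unless $t>2^i+2^h$, and this forces $i,h<b_t$. So $w_j(t)=0$ for $j\ge6b_t$: we need only six check symbols per input bit.

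Call time $t$ \emph{active} if $x$ is nonzero somewhere in $P_t$, or if $w_j(t)\ne0$ for some $j$.

\begin{lemma}
\label{lem:active}
Suppose that $x$ is first nonzero in packet $P_f$. Then for every $N\ge f$,
\begin{equation}
\label{eq:active}
\sum_{\substack{f\le t<N\\ t\ \mathrm{active}}}b_t\ \ge\ \frac{\delta}{32}\sum_{f\le t<N}b_t .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=f$ being trivial. Let $N>f$. If $v_i$ is first nonzero at a time $s_i<N$, put $r_i=N-s_i$; otherwise put $r_i=0$. Either way $v_i$ vanishes before time $N-r_i$. At least one, and only finitely many, of the $r_i$ are positive.

\emph{Choose $i$ to maximize $4^ir_i$}, and write $r=r_i$ and $s=s_i$. Thus $f\le s<N$. We claim that at least $\delta r/8$ times $t$ with $\max(s,N/8)\le t<N$ are active.

If $r<4$, the time $t=s$ suffices, since $N\le s+3\le 4s$. Otherwise choose $m=2^h$ with $4m\le r<8m$, and consider any $t$ with $s+m<t<s+3m$. Such a $t$ lies in the claimed range, since $s+m>s+r/8\ge N/8$ and $s+3m<N$. Apart from $D_hv_i(t)$, the terms of $w_{5i+h}(t)$ are of two kinds, indexed by $k\ge1$, and Lemma~\ref{lem:delay}(a) shows that both are zero.
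\begin{itemize}
\item The term $D_{h-5k}v_{i+k}(t)$. By maximality $r_{i+k}\le r/4$, so $v_{i+k}$ and its encodings vanish before time
\[
N-r_{i+k}\ \ge\ s+3r/4\ \ge\ s+3m\ >\ t .
\]
\item The term $D_{h+5k}v_{i-k}(t)$. By maximality $r_{i-k}\le4^kr<32^km=2^{h+5k}$, so this encoding vanishes through time
\[
N-r_{i-k}+2^{h+5k}\ >\ N\ >\ t .
\]
\end{itemize}
Hence $w_{5i+h}(t)=D_hv_i(t)$. By Lemma~\ref{lem:delay}(b) this is nonzero for at least $\delta m>\delta r/8$ of these $t$, which proves the claim.

If $t\ge N/8$ then $b_N\le b_t+3\le4b_t$. So the packets supplied by the claim have total length at least $\delta rb_N/32\ge(\delta/32)\sum_{s\le t<N}b_t$. Adding \eqref{eq:active} with $s$ in place of $N$ completes the induction.
\end{proof}

It remains to turn each active packet into many nonzero labels, and to handle paths that have diverged only recently. The short tree code does both. First distribute the check symbols over their packet: if $p$ is position number $i$ of $P_t$, let
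\[
u_p=\big(x_p,\,w_{6i}(t),\,w_{6i+1}(t),\ldots,w_{6i+5}(t)\big)\ \in\ \fset_2\times\Gamma^6 .
\]
The map $x\mapsto u$ is causal and linear, and $u$ is nonzero somewhere in $P_t$ exactly when $t$ is active. Next, for each $t\ge1$, apply $\tau_{b_t+b_{t+1}}$ to the restriction of $u$ to the \emph{window} $W_t=P_t\cup P_{t+1}$. A position $n\in P_t$ receives one symbol from $W_{t-1}$ (taken to be zero if $t=1$) and one from $W_t$. Define $\alpha(x_1,\ldots,x_n)$ to be this pair of symbols.

\begin{theorem}
\label{thm:main}
The labeling $\alpha$ is a deterministic, effective, asymptotically good tree code. It is linear, and satisfies \eqref{eq:distance} with $c=\delta/640$.
\end{theorem}

\begin{proof}
The labels lie in the fixed alphabet $\Sigma=(\fset_2\times\Gamma^6)^{12}$, and every step of the construction is linear. To compute the label at position $n$ we need two short tree codes of depth $O(\log n)$, and the check symbols at two times $t\le n$. The latter require $O(\log^2n)$ evaluations of maps $E_m$ with $m\le n$. All of this takes time polynomial in $n$.

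For the distance, let $x\in L_n$ be first nonzero at $p$, with $p\in P_f$ and $n\in P_g$, and put $\ell=n-p+1$. Then $u$ is also first nonzero at $p$. If $g\le f+1$, both $p$ and $n$ lie in $W_f$, so $\alpha^*(x)$ has weight at least $\ell/2$ by Lemma~\ref{lem:short}.

Suppose that $g\ge f+2$, and put $B=\sum_{f\le t\le g-2}b_t$. Since $b_{g-1}\le b_g\le b_{g-2}+1\le 2B$, we have $\ell\le5B$. For each active $t\le g-2$, the window $W_t$ ends before $n$ and its first nonzero input lies in $P_t$. By Lemma~\ref{lem:short} it produces at least $b_{t+1}/2\ge b_t/2$ nonzero symbols. No position lies in more than two windows, so by Lemma~\ref{lem:active} the weight of $\alpha^*(x)$ is at least
\[
\frac14\sum_{\substack{f\le t\le g-2\\ t\ \mathrm{active}}}b_t\ \ge\ \frac{\delta B}{128}\ \ge\ \frac{\delta\ell}{640}. \qedhere
\]
\end{proof}

Cohen, Schulman, and Srivastava~\cite{CSS} showed that earlier ways of assembling tree codes from block codes cannot give a bounded alphabet. Those codes have a property called immediacy, which roughly says that distance accumulates after every disagreement of the inputs, whatever came before. Lemma~\ref{lem:active} asks for much less. Terms of \eqref{eq:check} are free to cancel, and for each $N$ we protect just one codeword of one stream.

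\section{Related questions, and the $3/2$ code}
\label{sec:related}

Theorem~\ref{thm:main} gives the existence statement of~\cite{MS} with its hypothesis removed, but it uses a different code. For completeness we also prove the conditional statement about the code that Moore and Schulman proposed.

Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. They assign the value $\beta=1$ to the root. If a vertex has $\beta=e(\theta)$ with $0\le\theta<1$, its child along the bit $a$ has $\beta=e(3\theta/2+a/2)$. The label of a vertex records which of $\kappa$ equal half-open arcs, centered at the $\kappa$th roots of unity, contains $\beta$. We call this the \emph{$3/2$ code}. Their hypothesis is the following.

\begin{conj}[{\cite[Conjecture 3]{MS}}]
\label{conj:MS}
For some $\eta>0$, every sequence $y_1,\ldots,y_\ell\in\{-1,0,1\}$ with $y_1=1$ satisfies
\[
\Re\sum_{i=1}^{\ell}e(\theta_i)\le(1-\eta)\ell,
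\qquad\text{where}\quad
\theta_i=\frac12\sum_{j=1}^{i}\Big(\frac32\Big)^{i-j}y_j .
\]
\end{conj}

\begin{prop}[Moore and Schulman]
Assume Conjecture~\ref{conj:MS}, and choose $\kappa\ge3$ so that $C=\cos(2\pi/\kappa)$ exceeds $1-\eta$. Then the $3/2$ code is a deterministic, effective, asymptotically good tree code, with $c=(C-1+\eta)/(1+C)$.
\end{prop}

\begin{proof}
At level $n$ the number $\theta$ is a multiple of $2^{-n}$, so the labels can be computed exactly in polynomial time. Take two paths at tree distance $\ell$, and let $\rho_1,\ldots,\rho_\ell$ be the ratios of their values of $\beta$ after they separate. Then $\rho_1=-1=e(1/2)$ and $\rho_i^2=\rho_{i-1}^3$. For any real $\theta$, the square roots of $e(\theta)^3$ are $e(3\theta/2+y/2)$ with $y\in\{0,1\}$. By induction, therefore, $\rho_i=e(\theta_i)$ for some $y_1=1$ and $y_2,\ldots,y_\ell\in\{0,1\}$. Where the labels agree we have $\Re\rho_i\ge C$, and elsewhere $\Re\rho_i\ge-1$. If they disagree in $H$ places, then
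\[
(\ell-H)C-H\ \le\ \Re\sum_{i=1}^\ell\rho_i\ \le\ (1-\eta)\ell,
\]
which gives $H\ge c\ell$.
\end{proof}

This is their argument, with the recurrence for the ratios replacing an explicit expansion of the inner product. Conjecture~\ref{conj:MS} remains open as far as we know. It keeps its interest for coding, since the computations in~\cite{MS} suggest that the $3/2$ code needs a far smaller alphabet than ours.

\begin{thebibliography}{99}

\bibitem{BCY}
I.~Ben Yaacov, G.~Cohen, and T.~Yankovitz.
Explicit binary tree codes with sub-logarithmic size alphabet.
In \emph{Proc.\ 54th STOC}, pages 595--608, 2022.

\bibitem{Bra}
M.~Braverman.
Towards deterministic tree code constructions.
In \emph{Proc.\ 3rd ITCS}, pages 161--167, 2012.

\bibitem{CHS}
G.~Cohen, B.~Haeupler, and L.~J. Schulman.
Explicit binary tree codes with polylogarithmic size alphabet.
In \emph{Proc.\ 50th STOC}, pages 535--544, 2018.

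\bibitem{CSS}
G.~Cohen, L.~J. Schulman, and P.~Srivastava.
The rate-immediacy barrier in explicit tree code constructions.
In \emph{Proc.\ 41st CCC}, LIPIcs 383, pages 10:1--10:22, 2026. arXiv:2504.09388.

\bibitem{DO}
S.~Dittmer and R.~Ostrovsky.
Explicit $O(1)$ tree code.
arXiv:2611.35200, 2026.

\bibitem{EKS}
W.~Evans, M.~Klugerman, and L.~J. Schulman.
Unpublished manuscript, 1994. Described in Schulman's postscript of 21 September 2003 to~\cite{Sch96}.

\bibitem{Forney}
G.~D. Forney, Jr.
\emph{Concatenated Codes}.
MIT Press, 1966.

\bibitem{MS}
C.~Moore and L.~J. Schulman.
Tree codes and a conjecture on exponential sums.
In \emph{Proc.\ 5th ITCS}, pages 145--154, 2014. arXiv:1308.6007.

\bibitem{Sch93}
L.~J. Schulman.
Deterministic coding for interactive communication.
In \emph{Proc.\ 25th STOC}, pages 747--756, 1993.

\bibitem{Sch96}
L.~J. Schulman.
Coding for interactive communication.
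\emph{IEEE Trans.\ Inform.\ Theory}, 42(6):1745--1756, 1996.

\bibitem{Wang}
H.~Wang.
Explicit asymptotically good linear tree codes with efficient decoding.
arXiv:2612.00857, 2026.

\bibitem{Yan}
T.~Yankovitz.
CHS-alike $1/O(\log\log n)$-rate tree codes from elementary binary shifts.
ECCC Report TR25-167, 2025.

\end{thebibliography}

\end{document}
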